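# Ergodic Properties of Infinitely Many Hard Cylinders and Cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite gas of parallel hard cylinders, or cubes, in $\mathbb R^\nu$ ($\nu\ge2$) at arbitrary density. We prove that every regular, vertically ergodic stationary state is an equilibrium state, assuming no smoothness or decay of its conditional densities. We also prove that the equilibrium dynamics seen from a tagged velocity pulse is ergodic.

## 1. Introduction

### The Model and the Theorems

Split positions $x=(q,z)$ and velocities $v=(u,w)$ in $\mathbb R^{\nu-1}\times\mathbb R$ into horizontal and vertical parts. Let $|q|$ be the Euclidean norm (*cylinders*) or the maximum norm (*cubes*), and put $\|x\|=\max(|q|,|z|)$. Write $\Lambda_R=\{\|x\|\le R\}$.

Our particles are non-rotating balls of this norm, with unit mass and unit diameter. A *configuration* is a set $\xi=\{(x_i,v_i)\}$ whose *gaps* $\gamma_{ij}=\|x_i-x_j\|-1$ are nonnegative. The particles move uniformly, and at a collision they exchange the normal components of their velocities. A *cap collision* ($|z_i-z_j|=1$, $|q_i-q_j|<1$) exchanges $w_i$ and $w_j$. A *side collision* of two cylinders in $\mathbb R^3$ is the usual dispersing collision of two disks. The flow $S^t$ on infinite configurations is defined in Section 2.

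A *state* is a translation invariant probability measure $\mu$ on configurations, of density $\rho>0$. It is *stationary* if $S^t$ is defined $\mu$-almost everywhere and preserves $\mu$. It is *regular* if:

(R1) given the configuration outside $\Lambda_R$, the law of the configuration inside is equivalent to Lebesgue measure on the non-overlapping finite configurations;

(R2) the two- and three-particle correlation functions are bounded by $\prod h(v_i)$, where $\int(1+\|v\|)h(v)\,dv<\infty$.

Thus a regular state is Gibbsian in a very wide sense: its conditional densities are merely positive and measurable.

In an *equilibrium state* the positions form a hard-core Gibbs field of some activity $\zeta>0$, and the velocities are independent with a common positive density $m(u)\lambda(w)$. For cylinders with $\nu\ge3$ the density $m$ is Maxwellian, possibly with a drift. For cubes it is a product of one-dimensional densities. The density $\lambda$ is arbitrary, since vertical velocities are only permuted. Equilibrium states are regular, and those whose velocities have an exponential moment are stationary (Proposition 2.4).

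**Theorem 1.** *Every regular stationary state that is ergodic under vertical translations is an equilibrium state.*

The ergodicity assumption holds for every spatially weakly mixing state.

Now attach a tag to one particle, and let it pass to the partner at each cap collision. The tag follows a conserved vertical velocity $w$, and is called a *pulse*. Let $\omega$ be the configuration seen from the pulse, with the value $w$ omitted. Denote its law by $P$ and its time evolution by $X_w^t$.

**Theorem 2.** *Let $\mu$ be an equilibrium state of any activity, ergodic under translations, whose velocities have mean zero and an exponential moment. For almost every $w$:*

*(a) the flow $(X_w^t,P)$ is ergodic;*

*(b) it is weakly mixing if $\mu$ is weakly mixing under translations;*

*(c) the position $x(t)$ of the pulse almost surely satisfies*
$$\lim_{t\to\infty}\frac{x(t)}t=w\Big[(0,1)+\frac1\rho\int_{|q|<1}(q,1)\,\rho_2(q,1)\,dq\Big],$$
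*where $\rho_2$ is the pair correlation function of the positions.*

So time averages along one pulse equal the Gibbs averages, for all integrable observables of the infinite system.

**Remark.** Three things are not proved. The method needs the flat caps, so it does not cover Euclidean balls. Theorem 2 does not assert the ergodicity of $S^t$ in the laboratory frame. Theorem 1 does not cover all states of finite specific entropy, which is the class required for hydrodynamic limits.

### Some Historical Notes

The ergodic theory of finitely many hard balls began with Sinai [17] and led to the Boltzmann–Sinai theorem on tori [16]. Simányi [15] proved ergodicity for two balls in a box, using the separate unfolding of each coordinate at flat walls. Statistical mechanics, however, needs statements that survive the thermodynamic limit; see [19].

For infinite systems the classical results concern the ideal gas [20] and one-dimensional hard rods [18], [1]. Pulses come from the theory of hard rods, where the velocity in (c) is $w/(1-\rho)$; see [4]. Parallel squares and cubes are a traditional model of molecular dynamics [11]. In higher dimensions Alexander [2] constructed the equilibrium dynamics of hard spheres, and our Appendix follows the same general scheme.

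In infinite volume the ergodic hypothesis is commonly read as saying that every reasonable stationary state is an equilibrium state. The closest predecessor of Theorem 1 is the work of Gurevich and Suhov [10]. They treat states given by smooth many-body potentials under strong finiteness and decay conditions, by differentiating the Bogoliubov hierarchy. Fritz, Funaki and Lebowitz [9] and Olla, Varadhan and Yau [13] handle finite entropy, but add noise to the dynamics. We know of no earlier result like Theorem 1 for merely measurable densities, or like Theorem 2 for a hard-core gas in three dimensions.

Our analytic tool is related to the theorem of Kerckhoff, Masur and Smillie [12]. It adapts the recent proof of ergodicity of irrational triangular billiards by OpenAI [14], which builds on the energy identities of Forni [7] and Forni–Moll [8]. From [14] we take the product form of the energy inequality, and the idea of balancing time $T$ against transversal distance $1/T$. Here these are applied to square roots of densities, on a space with no given invariant measure. The auxiliary flow $Y^s$ below is the event chain of Bernard, Krauth and Wilson [3].

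### The Strategy of the Proof

Section 2 introduces a second flow $Y^s$, which moves the pulse while everything else rests. Section 3 shows that invariance under the flows $X_w^t$ forces invariance under $Y^s$, provided they commute on most rectangles of small area in the $(t,s)$-plane. We call such rectangles flat. Section 4 proves that flatness is abundant, although the gas is infinite and its horizontal motion may be chaotic.

Section 5 deduces the theorems. For Theorem 1 the main point is that vertical moves and the true dynamics together let a particle pass its vertical neighbors. The Appendix constructs the equilibrium dynamics.

## 2. Prerequisites

### Tame Motions

A *motion* is a locally finite family of continuous, piecewise linear, non-overlapping world lines whose velocities change only by the collision law. We require that contacts are locally finite in space-time, that they occur at smooth points of the unit sphere, and that no particle has two contacts at once. A *chain* is a sequence of distinct particles; its gaps are those of consecutive members.

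**Definition 2.1.** A motion on a compact time interval is *tame* if:

(T1) for some $C$ and all $R\ge2$, the speeds in $\Lambda_R$ never exceed $C\log R$;

(T2) for every $\theta>0$ there is an $n$ such that, for all $R\ge2$, the ball $\Lambda_R$ never contains a chain of $n$ particles with all gaps at most $R^{-\theta}$.

Consider a tame motion on $[0,T]$, take $n$ for $\theta=1/4$, and let $R$ be large. Divide $[0,T]$ into $\lceil\sqrt R\rceil$ equal *steps*. In one step a particle in $\Lambda_R$ moves less than $R^{-1/4}/4$. Join two particles if their gap at the start of a step is at most $R^{-1/4}$, and call the resulting components *clusters*. A cluster meeting $\Lambda_{R-2n-4}$ has diameter at most $2n$, and it moves as an isolated system during the step.

**Lemma 2.2.** *Given $C,n,T$, let $R$ be large. Suppose two evolutions obey the laws of motion in $\Lambda_R$ during $[0,T]$, and satisfy the above two bounds for this $R$. If they agree in $\Lambda_R$ at time zero, they agree in $\Lambda_{R/2}$ during $[0,T]$.*

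**Proof.** An isolated finite cluster has a unique motion. Hence the radius of agreement decreases by at most $2n+5$ per step, and there are $O(\sqrt R)$ steps. □

A tame motion is therefore determined by its value at one time. We define $S^t$ on the configurations that have a motion which is tame on every compact interval. A pulse stays in its cluster during a step, so it cannot reach infinity in finite time.

**Lemma 2.3.** *At any moment of a tame motion, only finitely many particles can be reached from a given one by chains of total gap at most $L$.*

**Proof.** For large $k$, such a chain with $k$ links lies in $\Lambda_{2k}$. At most $L\sqrt{2k}$ of its gaps exceed $(2k)^{-1/2}$, so it has at least $c\sqrt k$ consecutive smaller gaps. By (T2), $k$ is bounded. □

### The Two Flows

Let $\mu$ be regular and stationary. The *Campbell measure* on tagged configurations $(\xi,i)$ is $\mu$ times counting measure. It factors as $\rho\,dx_i\,\Pi(d\omega,dw)$, where $\Pi$ is the Palm probability. By (R1),
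$$\Pi(d\omega,dw)=\pi_w(\omega)\,P(d\omega)\,dw,\qquad\pi_w>0 .$$
In equilibrium $\pi_w=\lambda(w)$.

A bijection commuting with translations preserves the Campbell measure if and only if its quotient preserves $\Pi$. Following the pulses gives a bijection between the particles at times $0$ and $t$. Hence $X_w^t$ preserves $\pi_wP$ for almost every $w$.

In the flow $Y^s$ the tagged particle rises at unit speed and all others rest. When it meets the cap of another particle, it stops. The two exchange their vertical velocities, and the other particle takes the tag and rises. Ties have probability zero, and Lemma 2.3 excludes infinitely many transfers in finite time. The same holds for negative $s$.

On each of countably many pieces, $Y^s$ permutes and translates finitely many heights and permutes the vertical velocities. So it is nonsingular for $P$ by (R1). In equilibrium it preserves $P$.

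### Koopman Operators

A nonsingular bijection $\Phi$ acts unitarily on $L^2(P)$ by
$$K_\Phi g=\big(d(P\circ\Phi)/dP\big)^{1/2}\,g\circ\Phi .$$
This action is local in two senses:

(K1) $K_\Phi g=K_\Psi g$ almost everywhere on $\{\Phi=\Psi\}$;

(K2) $K_\Phi g=K_\Psi g$ if $g$ vanishes outside $\{\Phi^{-1}=\Psi^{-1}\}$.

Moreover, $\Phi$ preserves $\pi P$ exactly when $K_\Phi\sqrt\pi=\sqrt\pi$.

Let $U_w^t$ and $V^s$ be the strongly continuous unitary groups of $X_w^t$ and $Y^s$, with generators $A_w$ and $B$. A vector with bounded difference quotients belongs to the domain of the generator.

## 3. Flatness Implies Invariance

In this section $X_w^t$ and $Y^s$ are arbitrary jointly measurable nonsingular flows on a standard probability space $(\Omega,P)$, and $D:\Omega\to[0,1]$ is measurable. We assume the following for almost all $w,w'$, and also for $w'=w$.

(F1) Along almost every orbit, $D(X_w^t\omega)$ is continuous in $t$ and $D(Y^s\omega)$ is $1$-Lipschitz in $s$.

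(F2) Given $s,t$, put $s'=s+(w'-w)t$ and $b=\max(|s|,|s'|)$. Then
$$X_{w'}^tY^s\omega=Y^{s'}X_w^t\omega$$
for almost every $\omega$ such that $D(X_w^\tau\omega)>3b$ for all $\tau$ between $0$ and $t$.

**Key Lemma 3.1.** *Let $f\in L^2(P\otimes dw)$ satisfy $U_w^tf_w=f_w$. Suppose that, for all small $b>0$ and all $a\ge b$, the measure $|f|^2dP\,dw$ of the set*
$$\Big\{\min_{|t|\le a}D(X_w^t\omega)\le b\Big\}\tag{3.2}$$
*is at most $Cab$. Then $V^sf_w=f_w$ for almost every $w$ and all $s$.*

We may take $f$ real. Norms of functions of $(\omega,w)$ refer to $P\otimes dw$. Call a family $g=(g_w)$ *flat* if $g_w\in\operatorname{Dom}A_w\cap\operatorname{Dom}B$ and, for some $a,b>0$, $g$ vanishes on the set (3.2).

**Lemma 3.3.** *There is an absolute constant $C_0$ such that, for every flat $g$ and every bounded measurable $E\subset\mathbb R$,*
$$\Big\|\int_EBg_w\,dw\Big\|^2\le C_0\,\|Ag\|\,\|Bg\|$$
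*whenever both norms on the right are finite. Here $(Ag)_w=A_wg_w$.*

**Proof.** By (F2) and (K2), for all sufficiently small $s,t$,
$$U_w^tV^sg_w=V^sU_w^tg_w,\qquad U_{w'}^tg_w=V^{(w'-w)t}U_w^tg_w .$$
The second identity gives $g_w\in\operatorname{Dom}A_{w'}$ and $A_{w'}g_w=A_wg_w+(w'-w)Bg_w$. The first gives
$$\langle(U_w^t-1)g_w,(V^{-s}-1)g_{w'}\rangle=\langle(V^s-1)g_w,(U_w^{-t}-1)g_{w'}\rangle .$$
Dividing by $-st$ and passing to the limit, we get $\langle A_wg_w,Bg_{w'}\rangle=\langle Bg_w,A_wg_{w'}\rangle$. Therefore
$$(w-w')\langle Bg_w,Bg_{w'}\rangle=\langle A_wg_w,Bg_{w'}\rangle-\langle Bg_w,A_{w'}g_{w'}\rangle .$$
Divide by $w-w'$ and integrate over $w,w'\in E$ with $|w-w'|>\epsilon$. The truncated Hilbert transforms are uniformly bounded on Hilbert-valued $L^2$, which bounds the right side. Now let $\epsilon\to0$. □

**Lemma 3.4.** *There are flat families $g$ for which $\|g-f\|$ and $\|Ag\|\|Bg\|$ are both arbitrarily small.*

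**Proof.** Fix a small $\delta>0$ and let $T$ be large. Define
$$r(\omega,w)=\sup\{r\in(0,1]: D(X_w^t\omega)>3r/T\text{ for all }|t|\le rT\},$$
with $\sup\emptyset=0$. By hypothesis,
$$\int_{\{r<\epsilon\}}|f|^2\le3C\epsilon^2\qquad(0<\epsilon\le1),\tag{3.5}$$
uniformly in $T$. For each $t$ and $s$, almost everywhere,
$$|r\circ X_w^t-r|\le|t|/T,\qquad|r\circ Y^s-r|\le T|s|.\tag{3.6}$$
The first bound is immediate. For the second, let $0<T|s|<r'<r(\omega,w)$. For $|t|\le r'T$, conditions (F1) and (F2) give
$$D(X_w^tY^s\omega)\ge3r'/T-|s|>3(r'-T|s|)/T,$$
first for rational $t$ and then by continuity. Thus $r\circ Y^s\ge r-T|s|$, and the reverse bound follows by symmetry.

Choose a $C^1$ function $\chi:[0,1]\to[0,1]$ that equals $0$ on $[0,\delta^2]$, equals $1$ on $[\delta,1]$, and satisfies $|\chi'(r)|\le2/(r|\log\delta|)$. Summing (3.5) over dyadic intervals gives
$$\|\chi'(r)f\|^2\le C'/|\log\delta| .\tag{3.7}$$
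Put
$$\eta=\frac{\delta^2}{4T},\qquad F_w=\frac1\eta\int_0^\eta V^sf_w\,ds,\qquad g=\chi(r)F .$$
As $T\to\infty$ with $\delta$ fixed, $\|F-f\|\to0$ and $\|BF\|=\|V^\eta f-f\|/\eta=o(T)$.

On $\{r>\delta^2/2\}$, for small $t$ and $0\le s\le\eta$, (F2) and (K1) give $U_w^tV^sf_w=V^sU_w^tf_w=V^sf_w$. So $U_w^tF_w=F_w$ on this set, and consequently
$$U_w^tg_w=\chi(r\circ X_w^t)F_w$$
for small $t$. Also $V^sg_w=\chi(r\circ Y^s)V^sF_w$. By (3.6), $g$ is flat and
$$\|Ag\|\le T^{-1}\|\chi'(r)F\|,\qquad\|Bg\|\le T\|\chi'(r)F\|+\|BF\| .$$
Using (3.5) and (3.7), we obtain
$$\limsup_{T\to\infty}\|Ag\|\|Bg\|\le\frac{C'}{|\log\delta|},\qquad\limsup_{T\to\infty}\|g-f\|^2\le3C\delta^2 .$$
Both bounds tend to zero with $\delta$. □

**Proof of Key Lemma 3.1.** We have $\|(V^s-1)\int_Eg_w\,dw\|\le|s|\,\|\int_EBg_w\,dw\|$. The two lemmas show that $\int_Ef_w\,dw$ is $V$-invariant for every bounded $E$. Hence so is almost every $f_w$. □

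## 4. Flatness Is Abundant

We return to a regular stationary state of the gas. Let $i$ be the tagged particle. The distance of a pair from a rim contact is measured by
$$e_{ij}=\max\big(\big||q_i-q_j|-1\big|,\ \big||z_i-z_j|-1\big|\big)\ge\gamma_{ij}.$$
Let $D(\omega)$ be the minimum of $1$ and of all the numbers
$$e_{ij},\qquad\max(\gamma_{ij},\gamma_{ik}),\qquad\max(\gamma_{ij},\gamma_{jk}),\tag{4.1}$$
where $i,j,k$ are distinct.

**Lemma 4.2.** *Conditions (F1) and (F2) hold.*

**Proof.** If $i$ touches $j$, then $D=\min(1,e_{ij},\min_k\gamma_{ik},\min_k\gamma_{jk})$, with $k\ne i,j$. This is symmetric in $i$ and $j$, so $D$ does not jump when the tag passes. Under $Y^s$ one particle moves at a time, at unit speed. This proves (F1).

For (F2), put $\sigma(\tau)=s+(w'-w)\tau$, so that $|\sigma|\le b$. Apply $Y^{\sigma(\tau)}$ to the tagged configuration at time $\tau$, and replace the velocity of the pulse by $w'$. We claim that the result is a motion. This can be checked near each moment.

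If all gaps of $i$ exceed $2b$, then $i$ is simply raised by $\sigma(\tau)$. It touches nobody, and its vertical velocity is $w'$.

Otherwise some $\gamma_{ij}\le2b$. Since $D>3b$, all other gaps of $i$ and $j$ exceed $3b$, and one of two cases occurs.

(i) $|z_i-z_j|<1-3b$. Again $i$ is simply raised. A side collision of $i$ and $j$ keeps its time and its outcome.

(ii) $|q_i-q_j|<1-3b$. Consider the height of the lower particle, and the height of the upper one minus $1$. As an unordered pair, these numbers move as two free points on a line, one of which is the pulse. The map $Y^\sigma$ adds $\sigma$ to that point, and displaces each particle by at most $b$. We again get two free points, the pulse now having velocity $w'$.

Almost surely $w'$ differs from the other vertical velocities, so contacts remain isolated. The new motion is tame, because at each time at most two particles have been changed. By Lemma 2.2 it is the motion starting from $(Y^s\omega,w')$. □

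**Lemma 4.3.** *For $0<b\le\min(a,1/4)$, the set (3.2) has $\Pi$-measure at most $Cab$.*

**Proof.** For each pair or triple whose term in (4.1) is at most $2b$, take one plus twice the sum of its speeds. Let $N$ be the total. Each such event confines the relative positions to a set of volume $O(b^2)$. By (R2), $\int N\,d\Pi\le Cb^2$.

On $\{D\le2b\}$ we have $N\ge1$ and $|dD/dt|\le N$. So on the set (3.2), either $N\ge1$ at time zero or $\int_{-a}^aN\,dt\ge b$. By stationarity, its measure is at most $Cb^2+2aCb$. □

**Corollary 4.4.** *(i) In every regular stationary state, $Y^s$ preserves the Campbell measure.*

*(ii) In a stationary equilibrium state, for almost every $w$, every bounded $(X_w\times X_w)$-invariant function is $(Y\times Y)$-invariant.*

**Proof.** For (i), apply Key Lemma 3.1 to $f_w=\sqrt{\pi_w}$.

For (ii), use the product space with $\min(D(\omega),D(\omega'))$ in place of $D$. Both lemmas above remain valid. Take a countable $L^2$-dense family of bounded functions. For each of them, apply the key lemma to $\sqrt{\lambda(w)}$ times its ergodic average under $X_w\times X_w$. □

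## 5. Proof of the Theorems

The *order* of a configuration records which particle is higher in each pair with $|q_i-q_j|<1$. Fix everything except finitely many heights. For almost every choice of horizontal positions, the contact-free configurations of a given order then form an open convex set.

### Stationary States

Let $\mu$ be as in Theorem 1. An *elementary move* slides one particle vertically through a rational distance without touching another. Let $\sim$ be the countable equivalence relation generated by elementary moves and by $S^t$, $t\in\mathbb Q$. Its generators preserve $\mu$, by stationarity and Corollary 4.4(i). Therefore every measurable partial bijection whose graph lies in $\sim$ preserves $\mu$.

By (R1), all rational changes of finitely many heights between contact-free configurations are nonsingular. We can thus discard a null set that is saturated under these changes and under rational time shifts. The remaining configurations have tame motions, no contacts, no horizontal distance equal to $1$, and distinct horizontal velocities. By convexity, two of them are equivalent if they have the same order and differ by finitely many rational changes of height.

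The next lemma allows the order to change.

**Lemma 5.1.** *Suppose that $\xi'$ is obtained from $\xi$ by a rational change in the height of one particle $p$. Then $\xi\sim\xi'$.*

**Proof.** Let $J$ be the vertical segment between the two positions of $p$. Finitely many particles $j$ have their height in the range of $J$ and satisfy $|q_j-q_p|<1$. Choose a rational $T$ such that free flight for time $T$ takes each of them to horizontal distance more than $1$ from $p$.

Call the motion of $\xi$ on $[0,T]$ the *reference motion*. We use its steps and clusters for a large $R$.

*Ghosts.* Choose $r_0$ with $J\subset\Lambda_{r_0-3}$, and put $r_k=r_0+k(2n+5)$. At the start of step $k=0,1,\dots$, every particle whose reference cluster meets $\Lambda_{r_k}$ becomes a *ghost*. From then on it keeps its velocity and moves freely in the horizontal directions, passing through other ghosts, while its height is frozen. We allow $p$ to be frozen at any height of $J$. Non-ghosts follow the reference motion.

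By induction, at the start of step $k$ the earlier ghosts and their reference positions lie in $\Lambda_{r_k-3}$. All the $r_k$ are $O(\sqrt R)$. It follows that a non-ghost never touches a ghost, and that its reference collisions are with non-ghosts.

Fix a total order $\prec$ on the finitely many eventual ghosts that is compatible with their frozen heights. At each time, prescribe the order of two ghosts by $\prec$, and that of any other pair by height. For horizontally overlapping pairs this prescription does not change when a particle becomes a ghost.

*Lifts.* Let $\hat z_k(t)$ be the reference height of $k$ until it becomes a ghost, continued afterwards by free flight. A *lift* at time $t$ is a non-overlapping configuration with the horizontal positions, velocities and order just described, and with heights $\hat z_k(t)+\delta_k$. The offsets $\delta_k$ must be rational, and only finitely many may be nonzero.

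**Sublemma 5.2.** *Each $t_0\in[0,T]$ has a neighborhood on which some fixed offsets give lifts that form a tame motion. Its only contacts are reference collisions of non-ghosts.*

**Proof.** Let $g_1\prec\dots\prec g_M$ be the ghosts at time $t_0$, placed at their frozen heights. We draw arrows of two kinds.

- Draw $a\to b$ if $|q_a-q_b|\le1$, $z_b-z_a>1$, and at least one of $a,b$ is a non-ghost.
- Join touching non-ghosts by arrows in both directions.

A directed chain between two ghosts ends higher than it starts. Indeed, it begins and ends with arrows of the first kind. Arrows of the second kind lose at most height $1$ and are never consecutive.

Let $d_l(k)$ be the infimum of the total gaps of directed chains from $\{g_l,\dots,g_M\}$ to $k$. It is zero on that set, and infinite if there is no such chain. Raise $k$ by
$$\sum_{l=1}^M\Big(2-\frac{d_l(k)}{2M}\Big)_+ .$$
By Lemma 2.3, finitely many particles move. The ghost $g_l$ rises by exactly $2l$, so the ghosts become separated in the prescribed order. Touching non-ghosts rise equally. An arrow of the first kind loses at most half of its gap.

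Perturb the resulting offsets to rational values, leaving unmoved non-ghosts in place and keeping equal offsets for touching pairs. Only finitely many particles differ from the reference motion, and all their other gaps are positive. Hence the same offsets work near $t_0$. This includes the starting times of steps, which are rational and therefore free of collisions. □

Cover $[0,T]$ by finitely many such neighborhoods, and choose rational times in their overlaps. Within a neighborhood, lifts are related by the flow, by Lemma 2.2. At the chosen times, the two lifts are related by elementary moves. So the contact-free lifts at times $0$ and $T$ all belong to one class of $\sim$.

Finally, move the frozen height of $p$ along $J$, so that $p$ passes the other ghosts in $\prec$ one at a time. Such a passage may leave the prescribed order at time $0$ unchanged. Otherwise the ghost passed is one of the particles used to choose $T$. That particle has flown freely in the horizontal directions since time $0$, so the order at time $T$ is unchanged. In both cases the class stays the same. The configurations $\xi$ and $\xi'$ are lifts at time $0$ for the two ends of $J$, which proves Lemma 5.1. □

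**Proof of Theorem 1.** Let $\varphi$ be the conditional density in (R1). For a particle $p=(q,z,v)$ that can be added to $\xi$, the ratio
$$H(\xi,p)=\varphi(\xi\cup p)/\varphi(\xi)$$
does not depend on the ball containing $p$, and is covariant under translations.

By Lemma 5.1, every rational vertical jump preserves $\mu$. It also preserves Lebesgue measure, and hence preserves $\varphi$. Thus $H$ is almost everywhere independent of $z$ among the admissible heights.

By (R1) and vertical ergodicity, a given vertical line almost surely contains an interval of admissible heights. So $H=H(\xi,q,v)$ is defined almost everywhere and is invariant under vertical translations of $\xi$. By ergodicity it does not depend on $\xi$. By covariance it does not depend on $q$.

Consequently $\varphi$ is proportional to $\prod H(v_i)$. The positions form a Gibbs field of activity $\int H<\infty$, and the velocities are independent with density proportional to $H$.

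It remains to identify $H$. Let $G$ be the event that no particle visits $\Lambda_5$ during $[0,t]$. For small $t$ it has positive probability, by (R1) and (T1). Let $E$ be any measurable set of two-particle states whose motion stays in $\Lambda_3$ during $[0,t]$. The expected number of pairs in $E$ whose complement in $\xi$ belongs to $G$ is
$$\mu(G)\int_EH(v)H(v_*).$$
The flow carries these pairs to the pairs in $S^tE$ with complement in $S^tG$. The two-particle flow preserves Lebesgue measure, so stationarity implies that $H(v)H(v_*)$ is conserved in almost every collision.

Thus, for every collision normal $n$, the joint law of two independent velocities is invariant under exchanging their $n$-components. (For cylinders we pass from almost every $n$ to every $n$ by continuity.) So the $n$-component of a velocity is independent of its orthogonal component. This gives the factorization $m(u)\lambda(w)$, and the product form for cubes.

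For cylinders with $\nu\ge3$, the coordinates of $u$ are independent in every orthonormal frame. The Kac–Bernstein theorem says that two independent variables with independent sum and difference are Gaussian with equal variances. Hence $m$ is Maxwellian. □

### The Tagged Pulse

Let $\mu$ be as in Theorem 2, and fix $w$ as in Corollary 4.4(ii). Let $f$ be a nonzero bounded eigenfunction of $X_w^t$. Then $f(\omega)\overline{f(\omega')}$ is $(Y\times Y)$-invariant, so
$$f\circ Y^s=e^{\mathrm i\theta s}f\tag{5.3}$$
for some real $\theta$. If $f$ is invariant, the corollary applied to $f(\omega)$ gives $\theta=0$.

We use two elementary properties of Gibbs fields.

- Given the outside of a ball of radius $2$, a fixed small cube at its center is occupied with probability bounded below. Hence almost surely every particle has another one above it, and the horizontal positions are dense.
- Adding a particle at a Lebesgue-typical admissible phase point, or deleting an untagged one, is nonsingular for $P$.

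**Lemma 5.4.** *The function $f$ depends on the positions only.*

**Proof.** The flow $Y^s$ acts autonomously on positions. Therefore $f'=f-E(f\mid\text{positions})$ also satisfies (5.3).

Approximate $f'$ in $L^2$ by a bounded function $g$ of conditional mean zero that involves only the velocities within a fixed distance of the tag. As $s\to\infty$, the tag rises to infinity. Each particle moves only once, through a finite distance, and untagged vertical velocities are only passed downwards.

So, for almost all positions, $g$ and $g\circ Y^s$ eventually involve disjoint sets of independent variables. Hence $\langle g\circ Y^s,g\rangle\to0$, and the same follows for $f'$. By (5.3), $f'=0$. □

**Lemma 5.5.** *The function $F(\xi,i)=e^{-\mathrm i\theta z_i}f(\omega)$ is almost everywhere constant on each convex set obtained by varying finitely many heights within a given order.*

**Proof.** It suffices to treat one height at a time. For the tagged particle, use (5.3).

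For another particle, remove it and fix the remaining typical configuration $\omega_0$. Put the particle back at $(q,z)$, where $z$ ranges over a compact interval on which there are no contacts. Fix its horizontal velocity, and take vertical velocities $w_1,w_2\in[-1,1]$. For all sufficiently small rational $t$, uniformly on that interval, it meets nobody during $[0,t]$.

The initial data $(z,w_1)$ and $(z+t(w_1-w_2),w_2)$ give the same positions at time $t$. By Lemma 5.4 and the eigenfunction equation, $f$ has the same value at the two initial heights, for almost all $z,w_1,w_2$. So it is almost everywhere constant on the interval. □

**Proof of Theorem 2.** Write $i\to j$ if $|q_i-q_j|<1$ and $z_i<z_j$. Call this arrow a *cover* if no longer directed chain leads from $i$ to $j$. Each arrow gains height at least $1$, so it can be refined to a finite chain of covers. Since the horizontal positions are dense, the undirected graph of covers is connected.

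Let $i\to j$ be a cover with gap $\gamma$. Let $I$ be the finite set of particles $k\ne j$ with $i\to k$ and $\gamma_{ik}\le\gamma$. Let $d(k)$ be the least total gap of a directed chain from $I$ to $k$. Raise each $k$ by $(\gamma+1-d(k)/2)_+$.

By Lemma 2.3 this moves finitely many particles. It preserves the order and creates no contacts. It moves neither $i$ nor $j$, because $i\to j$ is a cover. Afterwards $j$ is the first particle above $i$.

On a neighborhood of this configuration, $Y^s$ with $s$ slightly larger than $\gamma$ passes the tag from $i$ to $j$ and preserves the order. It raises the tag by $s+1$. Equation (5.3) and Lemma 5.5 now give, almost surely,
$$F(\xi,j)=e^{-\mathrm i\theta}F(\xi,i)\qquad\text{for every cover }i\to j.\tag{5.6}$$

(a) If $f$ is invariant, then $\theta=0$, so $F$ does not depend on the tag. It is a translation invariant function of $\xi$, hence constant.

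(b) By (a), any eigenfunction may be normalized so that $|f|=1$. Let $e$ be a horizontal coordinate vector. With positive probability $\Lambda_{10}$ contains just five particles, close to
$$(0,0),\quad(0.6e,\,2.5),\quad(-0.6e,\,1.5),\quad(-0.6e,\,3),\quad(0,5).$$
The first and last are then joined by a chain of two covers and by a chain of three. By (5.6), $e^{\mathrm i\theta}=1$.

So $F$ again depends on $\xi$ alone, and translation by $(q,z)$ multiplies it by $e^{-\mathrm i\theta z}$. Spatial weak mixing forces $\theta=0$ and $F$ to be constant. Hence $f$ is constant.

(c) Between cap collisions the pulse has velocity $(u,w)$, whose mean is $(0,w)$. By Proposition 2.4, stated and proved in the Appendix, it jumps by $(q,1)$ and by $-(q,1)$ at the respective mean rates
$$\rho^{-1}(w-w')_\pm\,\rho_2(q,1)\,\lambda(w')\,dw'\,dq .$$
The total rate is finite, and $\int(w-w')\lambda(w')\,dw'=w$. The formula follows from (a) and Birkhoff's theorem. □

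## APPENDIX

### The Equilibrium Dynamics

**Proposition 2.4.** *An equilibrium state whose velocities have an exponential moment is stationary. Its cap collisions have intensity*
$$(w-w')_+\,\rho_2(q,1)\,\lambda(w)\lambda(w')\,dw\,dw'\,dq\,dx\,dt .$$
*Here the lower particle is at $x$, the upper one is at $x+(q,1)$, and $w,w'$ are their incoming vertical velocities.*

**Proof.** By a Galilean transformation, assume that the mean velocity is zero. Freeze the particles outside $\Lambda_L$ and confine the other centers to $\Lambda_L$.

At the wall or at a frozen particle, change the normal velocity by a measurable bijection carrying the incoming flux to the outgoing flux. Such a bijection exists because this component is non-atomic, has mean zero, and is independent of the others. For symmetric laws we use reflection.

This finite billiard is defined almost everywhere and preserves $\mu$. The mean frequency of crossings of a hypersurface equals the flux of the measure through it [6, Chapter 6]. All position correlation functions satisfy $\rho_k\le\zeta^k$.

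Fix $T$. A speed above $V$ can occur in $\Lambda_R$ during $[-T,T]$ only if it is present initially, enters $\Lambda_R$, or is produced there by a collision or reflection. By the flux formula, this has probability at most $CR^\nu e^{-cV}$, uniformly in $L$. For $V=C'\log R$ with $C'$ large, this is $O(R^{-2})$.

At a fixed time, a chain of $n$ particles in $\Lambda_R$ with gaps at most $2R^{-\theta}$ has probability at most $CR^\nu(CR^{-\theta})^{n-1}$. Apply this on a time grid of spacing $R^{-\theta}/(4V)$. Together with the speed bound, it shows that for large $n$ the bound in (T2) fails for a given $R$ with probability $O(R^{-2})$.

By Lemma 2.2, the evolutions for $L$ and $L+1$ agree in $\Lambda_{(L-2)/2}$ during $[-T,T]$, except with probability $O(L^{-2})$. By the Borel–Cantelli lemma, they almost surely stabilize on every bounded region of space-time. The limit preserves $\mu$ and satisfies the same probability bounds. A second use of Borel–Cantelli shows that it is tame.

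Away from the wall, the stated collision intensity is the flux formula for each finite billiard. By Fatou's lemma it is an upper bound for the limit.

For the lower bound, use the Gibbs property to view a colliding pair as inserted, with weight $\zeta^2$, into a configuration of law $\mu$. If the pair has positive gaps to that configuration, it is undisturbed for a short time. Count these undisturbed collisions in $[0,t]$, divide by $t$, and apply Fatou's lemma as $t\to0$. Since
$$\rho_2(y)=\zeta^2\,\mu(\text{particles can be added at }0\text{ and }y),$$
this gives the stated intensity as a lower bound. □
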